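# The Optimal Number of Measurements for Sparse Recovery with Graph Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sparse vector on the $n$ nodes of a graph $G$ is to be recovered from non-adaptive sums over connected subgraphs. Wang, Xu, Mallada and Tang asked for the minimum number $M^G_{k,n}$ of such measurements and for designs that approach it. We determine $M^G_{k,n}$ up to a constant factor, on every connected graph, for all $k\ge(\log n)^{1+\epsilon}$ and for $k=1$. In the first range the answer is the value of an explicit entropy program, which is also correct for all $k\ge2$ up to a constant factor and an additive $O(\log^3 n)$. Matching measurements can be constructed in randomized polynomial time. Some restriction on $k$ is unavoidable: for each fixed $k\ge2$, approximating $M^G_{k,n}$ within any constant factor is NP-hard.

## I. Introduction

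In network tomography, an operator infers quantities such as link delays from aggregate observations. If only $k$ of the $n$ quantities are non-zero, far fewer than $n$ observations may suffice. Classical compressed sensing lets an observation combine arbitrary variables, whereas a network can only aggregate connected components. Wang, Xu, Mallada and Tang [1] formalized this restriction and defined the minimum number of measurements $M^G_{k,n}$. They asked how it depends on $G$ and how to attain it.

They solved the line exactly and proved the bound $O(Rk\log(n/k))$ for graphs of radius $R$. This can be far from the truth, since a graph of radius $n/4$ may need only $O(k\log(n/k))$ measurements. Constructions based on random walks or random subgraphs [2], [3], [4] require fast mixing or expansion. The scheme of [5] counts a variable several times in one measurement, which the present model forbids. For $k=1$, Harvey et al. [6] locate a faulty link with $O(R+\log^2n)$ probes, and Biniaz et al. [7] separate all nodes by $R+O(\log n)$ subtrees. On the complete graph the optimal order is $k+k\log(n/k)/\log k$ for $k\ge2$ [8]. To our knowledge, the order of $M^G_{k,n}$ on general graphs was not known even for $k=1$.

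This paper makes four contributions.

**(1)** We define a number $\mu_k(G)$ by a convex program and prove that $M^G_{k,n}=\Theta(\mu_k(G))$ for every connected $G$ and all $k\ge(\log n)^{1+\epsilon}$. The main tool realizes a sparse random matrix with prescribed column weights by connected measurements. (Sections IV and V)

**(2)** We prove that $M^G_{1,n}=\Theta(\lambda+\log n)$, where $\lambda$ is the size of the largest line or ring to which $G$ reduces. (Section V)

**(3)** We deduce that in both ranges all 3-connected graphs, and all graphs of logarithmic diameter, are as good as the complete graph up to a constant factor. (Section III)

**(4)** We show that for fixed $k\ge2$ no efficiently computable formula is correct up to a constant factor, unless P = NP. (Section VI)

## II. Model and Problem Formulation

Let $G=(V,E)$ be connected, with $n\ge3$ nodes, and let $1\le k\le n$. Node $v$ carries an unknown real number $x_v$. We keep the assumptions of [1].

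**(A1)** A set of nodes can be measured exactly when it induces a connected subgraph.

**(A2)** The outcome is the sum of $x_v$ over that set.

The resulting 0-1 matrix $A$ *identifies $k$-sparse vectors* if it is injective on vectors with at most $k$ non-zero entries. Equivalently, any $2k$ or fewer columns are linearly independent. The least possible number of rows is $M^G_{k,n}$, written $M^C_{k,n}$ for the complete graph.

Logarithms are natural, and $c,C$ denote positive absolute constants. We write $w(S)=\sum_{v\in S}w_v$ and fix $t=\lceil6\log n\rceil$.

**Definition 1.** For $X\subseteq V$, the *reduced graph* $G\langle X\rangle$ has node set $X$. Two nodes are adjacent in it if some path of $G$ joins them with no inner node in $X$. We call $X$ a *chain* if $G\langle X\rangle$ has maximum degree at most two. The largest size of a chain is $\lambda$.

The reduced graph is obtained by applying the subroutine Reduce of [1] to all nodes outside $X$. A connected set of $G$ meets $X$ in a set that is empty or connected in $G\langle X\rangle$. In particular, the reduced graph of a chain is a line or a ring. Reductions compose, so subsets of chains are chains. They do not increase distances, so $\lambda\le2\,\mathrm{diam}(G)+1$.

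The entropy of a geometric variable with mean $x$ is
$$g(x)=\log(1+x)+x\log(1+1/x),\qquad g(0)=0 .$$
It is increasing and concave, $g(x)/x$ is decreasing, and $g(1)=\log4$. Also $g(x)\le x\log(2e/x)$ for $x\le1$, and $g(x)=\Theta(1+\log x)$ for $x\ge1$.

**Definition 2.** A vector $p\in[0,1]^V$ is *admissible* if $p(X)\le1$ for every chain $X$. Let
$$\Psi(m,p)=\sum_{v\in V}\exp\Big(-\frac mk\,g(kp_v)\Big),$$
which is convex in $p$. Then $\mu_k=\mu_k(G)$ is the least integer $m\ge k$ such that $\Psi(m,p)\le k$ for some admissible $p$.

Informally, $p_v$ is the fraction of measurements that distinguish $v$ from the most similar node. The nodes of a chain share one unit of budget. A measurement carries about $g(kp)$ units of information on $k$ nodes of rate $p$.

**Theorem 1.** *For every connected $G$ and every $k\ge2$,*
$$\mu_k/14\ \le\ M^G_{k,n}\ \le\ C(\mu_k+\log^3n).$$
*If $k\ge(\log n)^{1+\epsilon}$ with $0<\epsilon\le1$, then $M^G_{k,n}\le(C/\epsilon)\mu_k$. Measurements attaining these upper bounds can be constructed in expected polynomial time, with success probability at least $0.9$.*

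**Theorem 2.** *For every connected $G$, $M^G_{1,n}=\Theta(\lambda+\log n)$. A deterministic polynomial-time construction attains this order.*

Put $\beta(\tau)=k\log(n/k)/g(k/\tau)$, so that $\Psi(\beta(\tau),p)=k$ when $p\equiv1/\tau$. Since $p_v\le1$ always and $p\equiv1/\lambda$ is admissible,
$$\max\{k,\beta(1)\}\le\mu_k\le k+\beta(\lambda).\tag{1}$$
For $0<\gamma\le1$ we have $g(k^\gamma)\ge c\gamma g(k)$, and therefore
$$\beta(\tau)=O(\beta(1)/\gamma)\quad\text{whenever }\tau=O(k^{1-\gamma}).\tag{2}$$

## III. Sparse Recovery over Special Graphs

Before proving the theorems we apply them to several families.

### A. Well-connected graphs and random graphs

**Corollary 1.** *Fix $0<\epsilon\le1$. If $\lambda=O(\log n)$, then $M^G_{k,n}=\Theta(M^C_{k,n})$ for $k=1$ and for all $k\ge(\log n)^{1+\epsilon}$.*

*Proof.* Clearly $M^G_{k,n}\ge M^C_{k,n}$. For $k=1$ use Theorem 2. Otherwise Theorem 1, (1) and (2) give $M^G_{k,n}=O(k+\beta(1))$. This is $O(M^C_{k,n})$ by (1) and Theorem 1 for the complete graph. ∎

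In a chain of four or more nodes, some two nodes are separated in $G$ by at most two others. Hence every 3-connected graph has $\lambda=3$, whatever its radius.

The corollary also covers all graphs of diameter $O(\log n)$. With high probability these include $G(n,p)$ whenever $np-\log n\to\infty$ [9]. Near this threshold the bound of [1] was $O(k\log n\log(n/k)/\log\log n)$.

### B. Trees

Attach $s$ lines of $s$ nodes each to a common center, so that $n=s^2+1$. Each line is a chain, so Jensen's inequality gives $s^2\exp(-\mu_kg(k/s)/k)\le k$. Together with (1), this shows that for $k=\Theta(n^a)$ with fixed $0<a<1$,
$$M^G_{k,n}=\begin{cases}\Theta(\sqrt n),&a<1/2,\\ \Theta(\sqrt n\log n),&a=1/2,\\ \Theta(k),&a>1/2.\end{cases}$$

Now take one line of $s$ nodes and attach $n-s$ leaves to one end. A chain contains at most three of these leaves. So the vector equal to $1/(2s)$ on the line and $1/6$ on the leaves is admissible, and it gives $M^G_{s,n}=\Theta(\sqrt n)$.

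In both trees the radius and $\lambda$ are $\Theta(\sqrt n)$. The orders of these two parameters therefore do not determine the order of $M^G_{k,n}$.

## IV. Hubs in General Graphs

Fix a root $r$. Call $B\subseteq V\setminus\{r\}$ *free* if each of its nodes can be reached from $r$ by a path containing no other node of $B$. Subsets of free sets are free.

If $B$ is free, the component $H$ of $r$ in $G-B$ is a *hub* for $B$ in the sense of [1]: it is connected and adjacent to every node of $B$. Measuring $H$ and $H\cup B'$ therefore reveals $x(B')$ for any $B'\subseteq B$. Also $G\langle B\rangle$ is complete, so a free set meets a chain in at most three nodes.

### A. Thin nodes

Let $W\subseteq V\setminus\{r\}$. A node of $W$ is *thin in $W$* if it has exactly two neighbors in $G\langle W\cup\{r\}\rangle$ and these are not adjacent there. The first lemma adapts the dead-leaf argument for spanning trees with many leaves [10].

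**Lemma 1.** *If $s$ nodes of $W$ are not thin in $W$, one can find a free subset of $W$ of size at least $s/4$ in polynomial time.*

*Proof.* Work in $G\langle W\cup\{r\}\rangle$ and grow a connected set $H$ from $\{r\}$. Let $F$ be the set of outside neighbors of $H$, and $O$ the set of remaining nodes. A node of $F$ is *dead* if it has no neighbor in $O$. The potential
$$3|F|+\#\{\text{dead nodes}\}-\#\{\text{non-thin nodes of }W\text{ in }H\cup F\}$$
is initially non-negative. While $O\ne\emptyset$, we enlarge $H$ without decreasing it.

If some $f\in F$ has $j\ge2$ neighbors in $O$, move $f$ to $H$. The gain is at least $3(j-1)-j>0$.

Otherwise move to $H$ some $f\in F$ with a unique neighbor $y\in O$. Then $y$ replaces $f$ in $F$. There is no loss if $y$ is thin, if $y$ is dead, or if $y$ has another neighbor in $F$, since that neighbor dies. In the remaining case all other neighbors of $y$ lie in $O$ and are not adjacent to $f$. As $y$ is neither thin nor dead, there are $j\ge2$ of them. Moving $y$ to $H$ as well gives a total gain of at least $3(j-1)-(j+1)\ge0$.

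At the end $4|F|\ge s$. Paths through $H$ expand to walks of $G$, so $F$ is free. ∎

For thin nodes, freeness can be enforced by pairwise conditions, even when the nodes are thin in different sets.

**Lemma 2.** *Let $W_1,\dots,W_t\subseteq V\setminus\{r\}$, and let each node of $U$ be thin in some $W_i$. In polynomial time one can find a partition $U=U_0\cup U_1\cup U_2\cup U_3$ and, for each $v\in U$, a chain $X_v\subseteq U$ containing $v$ and a set $Y_v\subseteq U\setminus\{v\}$ with $|Y_v|\le2t+2$, such that a set $B\subseteq U_a$ is free whenever*
$$B\cap(X_v\cup Y_v)=\{v\}\quad\text{for all }v\in B.\tag{3}$$

*Proof.* *We first turn the nodes of $U$ into edges.* For $z\in U$, fix a set $W_i$ in which it is thin, and let $z^-,z^+$ be its two neighbors in the reduced graph. No component of $G-(W_i\cup\{r\})$ is adjacent to both $z^-$ and $z^+$. Let $D_z^+$ be the union of the components adjacent to both $z$ and $z^+$. Let $D_z^-$ be the union of the other components adjacent to $z$.

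The outside neighbors of $D_z^\pm$ lie in $\{z,z^\pm\}$. Every edge at $z$ goes to exactly one of the two *sides* $D_z^\pm\cup\{z^\pm\}$. Set
$$Y_v=(\{v^-,v^+\}\cap U)\cup\{z\in U:v\in D_z^-\cup D_z^+\}.$$
A component adjacent to a thin node has at most two neighbors. Each $W_i$ thus contributes at most two nodes $z$, and $|Y_v|\le2t+2$.

Split every $z\in U$ into two nodes, one for the edges of each side, joined by a new edge $e_z$. Contract all old edges. This gives a connected multigraph $K$, whose edge set we identify with $U$.

Suppose that $B\subseteq U$ misses $Y_z$ for every $z\in B$, that $v\in B$, and that an end of $e_v$ is reachable from $r$ in $K-B$. We claim that $v$ is reachable from $r$ in $G-(B\setminus\{v\})$.

By hypothesis, $G$ has a walk from $r$ to $v$ in which every passage through a node of $B$ enters and leaves on the same side. Take a shortest such walk, and suppose it passes through $z\in B\setminus\{v\}$, say on the plus side. Neither $r$ nor $v$ lies in $D_z^+\cup\{z\}$. The walk cannot change sides at $z$, so it visits $z^+$ both before and after this passage. Since $z^+\notin B$, deleting the part between these visits gives a shorter walk of the same kind. This proves the claim.

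*We next define the partition and the chains.* Adjacent nodes of $G\langle X\rangle$, for $X\subseteq U$, give edges that meet a common component of $K-X$. So $X$ is a chain if every component of $K-X$ meets at most two edges of $X$.

Let $U_0$ be the set of bridges of $K$. For $v\in U_0$, let $X_v$ consist of $v$ and the bridges separating it from $r$. The components of $K-X_v$ are arranged in a line, so $X_v$ is a chain. If $B\subseteq U_0$ satisfies (3), the claim shows that $B$ is free.

Call two non-bridges equivalent if they lie on the same cycles, and let $X_v$ be the class of $v$. After one edge of a class is deleted, the others are bridges on a common path. Hence the components of $K-X_v$ are arranged in a ring, and $X_v$ is a chain.

Choose a representative of each class and contract all other edges, obtaining $K'$. Two non-bridges that form a cut are equivalent, so $K'$ is 3-edge-connected or has one node. We now use a standard doubling argument, as in [11]. By the Tutte–Nash-Williams theorem [12], a 6-edge-connected multigraph has three edge-disjoint spanning trees, and matroid partition finds them in polynomial time. Apply this to $K'$ with all edges doubled. We get spanning trees $T_1,T_2,T_3$ of $K'$ with no edge in all three. Assign each class to a part $U_a$ such that $T_a$ omits its representative.

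Let $B\subseteq U_a$ satisfy (3), where $a\ge1$. Then $B$ has at most one edge in each class. The cuts of $K$ are exactly the edge sets that meet every cycle evenly. If $B$ contained a non-empty cut, the representatives of its edges would therefore form a non-empty cut of $K$, and hence of $K'$, disjoint from $T_a$. This is impossible. So $K-B$ is connected, and $B$ is free by the claim. ∎

We now peel the graph, in the spirit of [13]. Start with $W_1=V\setminus\{r\}$. Obtain $W_{i+1}$ from $W_i$ by removing its thin nodes and the free set of Lemma 1. At least a fifth of $W_i$ is removed, so $W_{t+1}=\emptyset$. This gives a partition
$$V\setminus\{r\}=U\cup Q,\tag{4}$$
where $U$ consists of the removed thin nodes and $Q$ is a union of $t$ free sets. A chain inside $Q$ has at most $3t$ nodes. Apply Lemma 2 to $U$, and let $\mathcal X=\{X_v:v\in U\}$.

### B. Random free sets

The $t$ free sets in $Q$ use one another as hubs, and treating them separately would cost a factor of $t$. The next lemma samples from all of them at once.

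**Lemma 3.** *Let $w\ge0$ be supported on $Q$ and take at most $t$ positive values. Let $R$ contain each node independently with probability $\theta=1/(14t)$. In polynomial time one can find a free set $B\subseteq R\cap\operatorname{supp}w$ with $\mathbb E\,w(B)\ge\theta w(Q)/16$.*

*Proof.* Let $W_1,\dots,W_t$ be the level sets of the positive values, some possibly empty.

Suppose first that the nodes thin in their level sets carry half the weight. Apply Lemma 2 to them and choose a part of weight at least $w(Q)/8$. Keep a node $v$ of this part if $R\cap(X_v\cup Y_v)=\{v\}$. Here $X_v\subseteq Q$, so $|X_v\cup Y_v|\le7t$. Thus $v$ is kept with probability at least $\theta/2$, as required.

Otherwise Lemma 1 gives free sets $F_i\subseteq W_i$ of total weight at least $w(Q)/8$. Number them so that $|F_1|\le\dots\le|F_t|$. We maintain a connected graph $G_i\ni r$ and, for $j\ge i$, sets $F_j^i\subseteq F_j$ that are free in $G_i$. Initially $G_1=G$ and $F_j^1=F_j$. At stage $i$ we reveal $Z_i=R\cap F_i^i$ and let $G_{i+1}$ be the component of $r$ in $G_i-Z_i$.

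Every node of $G_i$ has a walk to $r$ containing at most one node of $F_i^i$: on first meeting that set, continue through its hub. Consequently, given the past,
$$\text{each node of }G_i\text{ lies in }G_{i+1}\text{ with probability at least }1-\theta.\tag{5}$$

We must now repair each non-empty $F=F_j^i$ with $j>i$. Take a tree $T\subseteq G_i$ rooted at $r$ whose childless nodes are exactly $F$. Let $\chi_z$ be the number of children of $z$, with $\chi_z=0$ outside $T$. The sum of $\chi_z-1$ over nodes with children is $|F|-1$. Hence
$$\chi(F_i^i)\le|F_i^i|+|F|\le2|F_j|.$$

Let $F'$ consist of the nodes of $F$ whose parent lies in $G_{i+1}$. Call a component of $G_{i+1}-F'$ *active* if it contains $r$ or the parent of a node of $F'$. Each active component contains a component of the forest $T-F-Z_i$. So there are at most $1+\chi(Z_i)$ active components.

Suppose there are at least two. Label each node of an active component by that component, and each node of $F'$ by the component of its parent. A shortest path of $G_{i+1}$ between differently labelled nodes has no labelled inner node. Remove its ends from $F'$ if they belong to it. This merges two active components at a cost of at most two nodes.

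Repeat until one active component remains. The resulting set $F_j^{i+1}$ is free in $G_{i+1}$. By (5), the expected number of nodes lost in this stage is at most
$$\theta|F|+2\theta\chi(F_i^i)\le5\theta|F_j|.$$
It follows that $\mathbb E|Z_j|\ge\theta(1-5\theta t)|F_j|$.

Finally let $B$ consist of the nodes of $\bigcup_jZ_j$ with a neighbor in $G_{t+1}$. This set is free. Every node of $Z_j$ has a neighbor in $G_{j+1}$, because the hub of $F_j^j$ survives stage $j$. By (5) that neighbor remains in $G_{t+1}$ with conditional probability at least $1-\theta t$. Hence
$$\mathbb E|B\cap F_j|\ge\theta(1-6\theta t)|F_j|\ge\theta|F_j|/2 .$$
Since $w$ is constant on each $F_j$, the lemma follows. ∎

### C. Free sets with prescribed frequencies

We can now imitate a random matrix with given column weights $d_v$. Let $\kappa=640$.

**Theorem 3.** *Let $N\le n$ be a multiple of $4480t^2$. Let $d_v$, $v\ne r$, be positive integers with $d_v\le N/(4480t)$ and $d(X)\le N/40$ for all $X\in\mathcal X$. In expected polynomial time one can sample free sets $B_1,\dots,B_N$ such that each $v\ne r$ lies in exactly $d_v$ of them and, for every set $I$ of pairs $(j,v)$,*
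$$\Pr[v\in B_j\text{ for all }(j,v)\in I]\le\prod_{(j,v)\in I}\frac{\kappa d_v}N.\tag{6}$$

*Proof.* Give $m=N/5$ indices to each of $U_0,\dots,U_3,Q$, and treat these five parts independently.

On $U_a$, draw an arc from $v$ to every other node of $(X_v\cup Y_v)\cap U_a$. The out-neighbors of a node have total $d$-weight at most $m/4$. In any non-empty subset, summing $d_ud_v$ over the arcs shows that some node has in-neighbors of total weight at most $m/4$. So we can order $U_a$ such that the earlier neighbors of each node have total weight at most $m/2$.

In this order, let $v$ choose $d_v$ distinct indices uniformly among those not used by its earlier neighbors. At least $m/2$ are available. The resulting sets satisfy (3) and are free. Given the past, $v$ chooses $i$ specified indices with probability at most $(2d_v/m)^i$. This gives (6) on $U_a$.

For $Q$, divide the indices into batches of length $896t^2=64t/\theta$. Within a batch, give a node weight $2^{-i}$ if it has been used $i<t$ times, and weight zero once it has been used $t$ times. Draw each set by Lemma 3, with a fresh $R$.

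Each draw multiplies the expected total weight by at most $1-\theta/32$. At the end of a batch this expectation is at most $ne^{-2t}$. So some node is used fewer than $t$ times with probability at most $n2^te^{-2t}\le n^{-5}$.

With probability at least $1/2$ all batches succeed, and otherwise we restart. Every node of $Q$ then occurs $m/(896t)\ge d_v$ times. Retain a uniformly random set of $d_v$ of its occurrences, independently for each node. The sets $R$ are independent, and conditioning on success costs at most a factor of two. So for non-empty $I$ the probability in (6) is at most
$$2\prod_{(j,v)\in I}\theta\cdot\frac{896t\,d_v}m\le\prod_{(j,v)\in I}\frac{640d_v}N.\qquad∎$$

## V. Sparse Recovery over General Graphs

### A. The lower bound

Counting positive and negative parts separately gives
$$\#\{y\in\mathbb Z^m:\|y\|_1\le mx\}\le\binom{m+\lfloor mx\rfloor}m^2\le e^{2mg(x)}.\tag{7}$$

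*Proof (of the lower bound in Theorem 1).* Let $A$ be feasible, have $m$ rows and identify $k$-sparse vectors. Then $m\ge k$. Let $\delta_v\ge1$ be the Hamming distance from column $v$ to a nearest other column $\pi(v)$.

Arrange a chain $X$ with $|X|\ge2$ cyclically, closing it up if it is a line. Each row meets $X$ in an arc, and so changes value at most twice around the cycle. Hence
$$\delta(X)\le2m.\tag{8}$$
This also holds for single nodes, so $p=\delta/(2m)$ is admissible.

Number the nodes so that $p_1\le\dots\le p_n$, and fix $j\ge k$. The pairs $\{v,\pi(v)\}$ with $v\le j$ cover at least $j$ nodes. So they contain a forest with at least $j/2$ edges. The corresponding differences of unit vectors are linearly independent.

Sums of $s=\lfloor k/2\rfloor\ge k/3$ of these differences are distinct $k$-sparse vectors. There are at least $(j/2s)^s\ge(j/k)^{k/3}$ such sums. Their images under $A$ are distinct integer vectors of $\ell_1$-norm at most $s\delta_j\le mkp_j$. By (7),
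$$\exp\Big(-\frac{6m}kg(kp_j)\Big)\le\frac kj .$$
For every $j$ we also have $p_j\ge1/(2m)$, so $\exp(-\frac{2m}kg(kp_j))\le e^{-g(1)}=1/4$. Therefore
$$\Psi(14m,p)\le\frac14\sum_{j=1}^n\min\{1,k^2/j^2\}\le k.\qquad∎$$

### B. Measurement construction algorithm

We first compute $m^*\in[k,2\mu_k]$ and $p\ge0$ with
$$p(X)\le1\quad(X\in\mathcal X),\qquad\Psi(m^*,p)\le2k.\tag{9}$$
For $m=k,k+1,\dots$, replace each term of $\Psi(m,\cdot)$ by its linear interpolation at the multiples of $1/n$, which is an upper bound. Minimize the sum over $p\in[0,1]^V$ subject to $p(X)\le2$ for $X\in\mathcal X$. This is a linear program of polynomial size, and polynomial precision suffices.

At $m=\mu_k\le14n$, rounding an optimal admissible vector up to the grid shows that the minimum is at most $k$. So by then we have found $(m,p)$ with $\Psi(m,p)\le2k$. The pair $(2m,p/2)$ satisfies (9), because $g(x/2)\ge g(x)/2$.

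The algorithm has a parameter $\tau\ge t$ and uses a large absolute constant $C_0$.

**Algorithm 1.**

1. Put $\nu=\max\{m^*,t^2,\tau,\beta(\tau)\}$. Let $N$ be the least multiple of $4480t^2$ with $N\ge C_0\nu$. If $N>n$, measure every node and stop.
2. Put $p'_v=\min\{p_v+1/m^*,1/\tau\}$ and $d_v=\lfloor Np'_v/4480\rfloor$.
3. Sample $B_1,\dots,B_N$ by Theorem 3. Choose independent uniformly random subsets $B'_j\subseteq B_j$.
4. Measure $\{r\}$. For each $j$, measure $H_j$, $H_j\cup B_j$ and $H_j\cup B_j'$, where $H_j$ is the hub of $B_j$.

We check that Theorem 3 applies. Let $X\in\mathcal X$ and $u=|X|/k$. Jensen's inequality and (9) give $\log(u/2)\le m^*g(1/u)/k$. If $u\ge22$, then
$$g(1/u)\le\frac{\log(2eu)}u\le\frac{2\log(u/2)}u,$$
so $|X|\le2m^*$. In all cases $|X|\le22m^*$. Hence $p'(X)\le23$ and $d(X)\le N/40$. Moreover $1/\nu\le p'_v\le1/t$, so $\lfloor C_0/4480\rfloor\le d_v\le N/(4480t)$.

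Each node has $p'_v\ge p_v$ or $p'_v=1/\tau$, so $\Psi(\nu,p')\le3k$. Each term of this sum is at most $1/4$, since $p'_v\ge1/\nu$. Therefore
$$\Psi(6\nu,p')\le3k/4^5\le k/100.\tag{10}$$

The measurements reveal $x_r$ and $\Phi x$, where $\Phi$ has columns indexed by $V\setminus\{r\}$ and rows equal to the indicators of the sets $B_j$ and $B'_j$. A *circuit* is a minimal dependent set of columns of $\Phi$.

Put $q_v=d_v/N\ge p'_v/8960$. For a set $S$ of columns write
$$\sigma=q(S),\qquad y_j=|B_j\cap S|,\qquad\operatorname{col}(S)=\sum_j(y_j-1)_+ .$$
Note that $\sum_jy_j=d(S)=\sigma N$. Let $\sigma_0$ be a small absolute constant. A set $S$ with $1\le|S|\le6k$ is *bad* if either

- $\sigma\le\sigma_0$ and $\operatorname{col}(S)\ge d(S)/16$, or
- $\sigma>\sigma_0$ and $S$ is a circuit.

A circuit has no $j$ with $y_j=1$, so it has $\operatorname{col}(S)\ge d(S)/2$. Thus every circuit of size at most $6k$ is bad.

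**Lemma 4.** *There is an absolute $c_0>0$ such that, for $C_0$ large enough, each $S$ is bad with probability at most $\exp(-c_0Ng(\sigma))$.*

*Proof.* Summing (6) over subsets gives $\mathbb E\prod_j\binom{y_j}{i_j}\le\prod_j(\kappa\sigma)^{i_j}/i_j!$. So if $f(y)=\sum_ia_i\binom yi$ with all $a_i\ge0$, then
$$\mathbb E\prod_jf(y_j)\le\Big(\sum_ia_i\frac{(\kappa\sigma)^i}{i!}\Big)^N.\tag{11}$$

*Suppose $\sigma\le\sigma_0$.* Put $z=1/(\kappa^2\sigma)\ge1$. Since $z^{(y-1)_+}\le1+\sum_{i\ge2}z^{i-1}\binom yi$, (11) gives $\mathbb Ez^{\operatorname{col}(S)}\le(1+\sigma)^N$. By Markov's inequality, $S$ is bad with probability at most
$$e^{\sigma N}(\kappa^2\sigma)^{\sigma N/16}\le e^{-Ng(\sigma)/32},$$
provided $\sigma_0$ is small enough.

*Suppose $\sigma>\sigma_0$.* Choose an absolute $C_1$ such that $b=C_1\sigma$ satisfies $2^{-b}e^{\kappa\sigma}\le\sigma/16$ for all such $\sigma$. Since $2^{(y-b)_+}\le1+2^{-b}\sum_i\binom yi$, (11) and Markov's inequality give
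$$\Pr\Big[\sum_j(y_j-b)_+\ge\sigma N/4\Big]\le e^{\sigma N/16}2^{-\sigma N/4}\le e^{-\sigma N/10}.$$
Outside this event $\sum_j\min(y_j,b)\ge3\sigma N/4$. Then at least $N/(4C_1)$ indices have $y_j\ge\sigma/2$. Condition on such sets $B_j$.

If $S$ is a circuit, the rows belonging to some set $J$ of $|S|-1$ indices have rank $|S|-1$ on $S$. They determine, up to scaling, a kernel vector $\xi\in\mathbb R^S$ with no zero entry. All other rows must annihilate $\xi$.

For fixed $J$, the sets $B_j'$ with $j\notin J$ are independent of $\xi$. As in work on coin weighing [14], we use the Littlewood–Offord bound of Erdős [15]: a uniformly random subset sum of $y$ non-zero reals vanishes with probability at most $\binom y{\lfloor y/2\rfloor}2^{-y}\le(1+y)^{-1/2}$. Hence $S$ is bad with probability at most
$$e^{-\sigma N/10}+\Big(\frac{eN}{6k}\Big)^{6k}(1+\sigma/2)^{-(N/(4C_1)-6k)/2}.$$
For $\sigma>\sigma_0$, both $\sigma$ and $\log(1+\sigma/2)$ are at least $cg(\sigma)$. Since $N/k\ge C_0$, the lemma follows when $C_0$ is large. ∎

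*Proof (of the upper bounds in Theorem 1).* If $|S|=s$, concavity gives $g(\sigma)\ge\frac1s\sum_{v\in S}g(sq_v)$. By Lemma 4, the expected number of bad sets of size $s$ is at most
$$\frac{\Sigma_s^s}{s!}\le\Big(\frac{e\Sigma_s}s\Big)^s,\qquad\text{where }\ \Sigma_s=\sum_{v\ne r}\exp\Big(-\frac{c_0N}sg(sq_v)\Big).$$

Put $d_0=2/c_0$. For large $C_0$ we have $q_v\ge d_0/N$ and $kd_0\le N$. The derivative of $g(uq_v)/u$ in $u$ is $-\log(1+uq_v)/u^2$. So for $s\le k$,
$$\frac{g(sq_v)}s-\frac{g(kq_v)}k=\int_s^k\frac{\log(1+uq_v)}{u^2}\,du\ge\frac{d_0}{2N}\log\frac ks .$$
For $k<s\le6k$ we have $g(sq_v)/s\ge g(kq_v)/(6k)$. In both cases, for large $C_0$, (10) gives
$$\Sigma_s\le\frac sk\sum_{v\ne r}\exp\Big(-\frac{c_0N}{6k}g(kq_v)\Big)\le\frac sk\Psi(6\nu,p')\le\frac s{100}.$$
A bad set therefore exists with probability at most $\sum_{s\ge1}(e/100)^s<0.1$. If there is none, the $O(\nu)$ measurements identify $k$-sparse vectors.

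Take $\tau=t$, so that $\nu=O(\mu_k+t^2+\beta(t))$. Suppose $k\ge(\log n)^{1+\epsilon}$. Then $\beta(t)=O(\mu_k/\epsilon)$ by (1) and (2). If $k\ge t^2$, then $t^2\le\mu_k$. Otherwise, for large $n$, both $\log(n/k)$ and $k/g(k/t)$ are at least $ct$, so $t^2=O(\beta(t))$. Hence $\nu=O(\mu_k/\epsilon)$.

With $\epsilon=1$ this also proves the first upper bound for $k\ge\log^2n$. For smaller $k$, we have $\beta(t)\le t^2\log n/g(t)=O(\log^3n)$, because $k/g(k/t)$ increases with $k$. ∎

### C. Efficient decoding

Identification alone does not provide a fast decoder. One is available at an additive cost that does not depend on the graph. It adapts the expander decoder of [16] to unequal column weights.

**Theorem 4.** *For $k\ge2$, Algorithm 1 with $\tau=\max\{t,6k/\sigma_0\}$ uses $O(\mu_k+k\log(n/k)+\log^2n)$ measurements. With probability at least $0.9$, every $k$-sparse vector can be recovered from them by polynomially many arithmetic operations and comparisons.*

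*Proof.* The count follows from $\beta(\tau)\le\tau\log(n/k)$. Assume that $N\le n$ and that no set is bad. Since $q_v\le1/\tau$, every non-empty $S$ with $|S|\le6k$ has $\operatorname{col}(S)<d(S)/16$.

The entry $x_r$ is known, so we ignore it. Start from $\hat x=0$, and let $\omega$ be the number of non-zero residuals $(x-\hat x)(B_j)$. While $\omega>0$, find a node $v$ with $d_v\ge\omega/(2k)$ such that at least three quarters of its $d_v$ residuals equal one value $\alpha\ne0$. Add $\alpha$ to $\hat x_v$. Each step decreases $\omega$.

Let $S=\operatorname{supp}(x-\hat x)$, and suppose inductively that $1\le|S|\le6k$. Fewer than $d(S)/8$ incidences of $S$ lie in rows with $y_j\ge2$. Hence $7d(S)/8\le\omega\le d(S)$. Also, the nodes of $S$ having more than a quarter of their rows of this kind have total weight less than $d(S)/2$.

The nodes of $S$ with $d_v<\omega/(2k)$ have never been updated, because $\omega$ decreases. So there are at most $k$ of them, and their total weight is at most $d(S)/2$. Some node of $S$ is of neither kind, and a step is possible.

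Finally $|S|\le k+2kd(S)/\omega\le4k$, so $|S|\le6k$ after the step. The process ends within $N$ steps with $\omega=0$, which forces $S=\emptyset$. ∎

### D. One non-zero entry

For $k=1$ the columns must be distinct and non-zero. We begin with a coding argument for trees, of the kind used in [6], [7].

**Lemma 5.** *Given a spanning tree rooted at $r$, one can find at most $4\log_2n$ connected sets that separate every two nodes of which neither is an ancestor of the other.*

*Proof.* Call a child heavy if its subtree has more than half the nodes of its parent's subtree. The edges to heavy children partition the nodes into descending paths. Let $n_P$ be the size of the subtree at the top of a path $P$.

The paths $P'$ hanging from $P$ satisfy $\sum n_{P'}\le n_P$ and $n_{P'}\le n_P/2$. By Kraft's inequality they have prefix-free, non-empty binary codewords of lengths $\lceil\log_2(n_P/n_{P'})\rceil\le2\log_2(n_P/n_{P'})$. Label each node by concatenating the codewords on its way from the root.

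Labels have length at most $2\log_2n$, and distinct paths have distinct labels. The label of a parent is a prefix of that of its child. For each position $i$ and bit $b$, take the nodes whose label does not have $b$ at position $i$. These sets are closed under taking ancestors, and they separate distinct labels. ∎

We use two known results.

- If $su$ is an edge of a 2-connected graph, its nodes can be ordered from $s$ to $u$ so that every other node has an earlier and a later neighbor [17].
- If all nodes of a digraph are reachable from $s$, it has two spanning out-trees rooted at $s$ whose paths to any node $v$ share only nodes lying on every directed $s$–$v$ path [18].

Both objects can be found in polynomial time. The way we combine the two directions below resembles the single-entry single-exit regions of [19].

*Proof (of Theorem 2).* Distinct columns force $m\ge\log_2n$. Inequality (8) holds for $k=1$ as well, and gives $m\ge\lambda/2$.

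For the upper bound, let $L$ be a block of $G$, that is, a maximal 2-connected subgraph or a bridge. Let $s$ be its node nearest to $r$, and call $L$ the *home* of its other nodes. Order $L$ from $s$ to a neighbor $u$ as above, and direct all edges forward. Add a copy $s'$ of $s$ and the arc $us'$.

By [18], take two trees directed away from $s$ and two trees directed towards $s'$. Identify $s'$ with $s$, after dropping $s'$ from the first pair and $s$ from the second. Taking unions over all blocks gives two *forward* and two *backward* spanning trees of $G$.

Apply Lemma 5 to all four trees. Let $S$ be a class of nodes that remain unseparated. Any two of its nodes are related by ancestry in all four trees. We show that $S$ is a union of two chains.

The homes of the nodes of $S$ lie on one descending sequence of blocks. Let $L$ be the last home. A node of $S$ with an earlier home is equal to, or an ancestor of, the cut node through which that home leads to $L$. This holds in a forward and in a backward tree, so the node is that cut node. These cut nodes, together with $r$, form a chain.

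Let $v_1,\dots,v_h$ be the nodes of $S$ with home $L$, in order. By the choice of the trees, every directed path from $s$ to $v_{i+1}$ contains $v_i$. Likewise every directed path from $v_i$ to $s'$ contains $v_{i+1}$.

Let $I_i$ be the set of inner nodes of directed $v_i$–$v_{i+1}$ paths. An arc with tail in $I_i\cup\{v_i\}$ extends to a path from $v_i$ to $s'$, so its head lies in $I_i\cup\{v_{i+1}\}$. Symmetrically, an arc with head in $I_i\cup\{v_{i+1}\}$ has its tail in $I_i\cup\{v_i\}$. Paths of $G$ between nodes of $L$ stay in $L$. So in $G\langle\{v_1,\dots,v_h\}\rangle$, each $v_i$ with $1<i<h$ is adjacent only to $v_{i-1}$ and $v_{i+1}$. These nodes therefore form a chain.

Next, $V\setminus\{r\}$ can be partitioned into $O(\lambda+\log n)$ free sets. Indeed, $Q$ needs only $t$. The digraph on $U_a$ in the proof of Theorem 3 has out-degree at most $\lambda+2t+2$. It can thus be colored greedily with $O(\lambda+t)$ colors, and its color classes are free.

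Each of these free sets meets each class $S$ in at most six nodes. Split it into six parts, each meeting each class at most once. Measure the sum over every part using its hub, and measure $\{r\}$. All columns are now distinct and non-zero. ∎

## VI. Limits for Small Sparsity

We finally show that the additive term of Theorem 1 cannot be removed.

Let $\Gamma$ be a graph with $\ell$ nodes, $b\ge4$ edges and independence number $\alpha$. Let $h\ge b/\alpha$ be even. We build a graph $G(\Gamma,h)$ from $h$ levels of cliques, each on a copy of the node set of $\Gamma$.

Level one is a single clique, fully joined to a root $r$. For each clique on a level $i<h$ and each edge of $\Gamma$, add a clique on level $i+1$ and join it fully to the two ends of that edge in the parent clique. If $b\ge\ell/2$, then $\log n=\Theta(h\log b)$.

**Lemma 6.** *For $G=G(\Gamma,h)$ and $k\ge2$, we have $M^G_{k,n}\ge ch\log b/g(\alpha/\ell)$.*

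*Proof.* Fix a connected set $S$. For one of the cliques $L$, put $y(L)=|L\setminus S|$ if $S$ meets $L$, and $y(L)=0$ otherwise. Descend through cliques $L_1,\dots,L_h$ by choosing a uniformly random edge of $\Gamma$ in each, including the last.

Consider the event that $S$ meets $L_i$ but misses both ends of the chosen edge. It occurs for at most one $i$, because $S$ then misses all later cliques. Any $y$ nodes of $\Gamma$ span at least $y-\alpha$ edges, so the event has probability at least $(\mathbb Ey(L_i)-\alpha)/b$. Hence
$$\sum_i\mathbb Ey(L_i)\le b+h\alpha\le2h\alpha .$$

The set $S$ separates a random pair of distinct nodes of $L$ with probability at most $2y(L)/\ell$. Sum over the $m$ rows of an identifying matrix. On some level $i>h/2$, the mean Hamming distance between two columns of a common clique is at most $8m\alpha/\ell$.

At least $b^{h/2}/2$ cliques on this level therefore contain a pair at distance at most $16m\alpha/\ell$. The differences of these pairs of columns are distinct, since $k\ge2$. By (7), $b^{h/2}/2\le\exp(32mg(\alpha/\ell))$, and the lemma follows. ∎

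We also use Khot's theorem [20], in the form stated in [21]. For every sufficiently large constant $q$ there is a constant $\Delta$ such that, among graphs of maximum degree at most $\Delta$, it is NP-hard to distinguish $q$-colorable graphs from graphs with $\alpha/\ell\le\eta$, where $\eta=q^{-c\log q}$.

**Theorem 5.**

*(a) There are arbitrarily large graphs such that, for all $k\ge2$, $\mu_k=O(k\log n)$ but $M^G_{k,n}=\Omega((\log n/\log\log n)^{3/2})$.*

*(b) For each fixed $k\ge2$, it is NP-hard to approximate $M^G_{k,n}$ within any constant factor.*

*Proof.* (a) Take $\Gamma$ complete, $\ell$ even and $h=\ell^2$. Then $\log n=\Theta(\ell^2\log\ell)$, and Lemma 6 gives $M^G_{k,n}=\Omega(\ell^3)$.

The graph $G$ is 2-connected, so it does not reduce to a line of three or more nodes. It is obtained by gluing cliques along edges, so it is chordal. It therefore does not reduce to a ring of four or more nodes: expanding each ring edge to a shortest path with no inner node on the ring would give a chordless cycle. Hence $\lambda=3$, and (1) gives $\mu_k=O(k\log n)$.

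(b) Let $\Gamma$ be an instance of Khot's problem, and put $h=\Delta(\Delta+1)$. Since $\alpha\ge\ell/(\Delta+1)$, we have $h\ge b/\alpha$. The graph $G(\Gamma,h)$ has polynomial size.

If $\Gamma$ is $q$-colorable, copy the coloring to all cliques. Every edge of $\Gamma$ has an end outside any given color, so each color class is free. Simulating a complete-graph design on each class through its hub gives $M^G_{k,n}=O(qk\log n)$.

In the other case $b\ge\ell-\alpha\ge\ell/2$, and Lemma 6 gives $M^G_{k,n}=\Omega(\log n/g(\eta))$. The implied constants are absolute, and $qg(\eta)\to0$ as $q\to\infty$. The gap thus exceeds any constant. ∎

## VII. Conclusion

On every connected graph, the entropy program $\mu_k(G)$ gives the order of $M^G_{k,n}$ for $k\ge(\log n)^{1+\epsilon}$. It does so for all $k\ge2$ whenever $\mu_k\ge\log^3n$. For $k=1$ the order is $\lambda+\log n$. In each case order-optimal measurements can be constructed efficiently, although our constants are large and have not been optimized.

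By Theorem 5(a), the constant-factor formula fails on some graphs for $2\le k\le(\log n)^{1/2-\epsilon}$. We have not located the exponent between $1/2$ and $1$ at which it begins to hold. We also leave open the effect of noise, and efficient decoding without the extra term $k\log(n/k)$.
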